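\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Sharp exponents for the search of a deepest leaf\\ and for ``go with the winners''}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the tree model of Aldous and Vazirani, a deepest leaf of a tree with depth
$d$ and imbalance $\kappa$ can be found in time polynomial in $\kappa$ and $d$,
and time of order $\kappa d$ is necessary. We determine the true exponents.
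Every search algorithm needs order $\kappa d^2$ steps, even with unlimited
backtracking. This order is attained when the probabilities of reaching the
levels are known, and is attained up to a factor $\log\min\{\kappa,d\}$ when they
are not.

The size of the population obeys a different law. The original ``go with the
winners'' algorithm succeeds with $O(\kappa d^{3/2})$ particles, and every
algorithm needs order $\kappa(d/\log d)^{3/2}$ steps on some single level.
A population of fixed size thus loses a factor $d^{1/2-o(1)}$ in running time.
\end{abstract}

{\bf Keywords:} go with the winners, killed Markov chain, splitting, query complexity.

\section{Introduction}

Many randomized algorithms can be described by a particle that walks down a tree
and tries to get as deep as possible before it meets a leaf. The chance of
reaching the last level is often exponentially small. One therefore runs many
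particles and replaces those that die by copies of those that survive. This
device is called splitting in rare event simulation \cite{KH}, and it is the
selection step of particle filters \cite{DM}.

Aldous and Vazirani \cite{AV} called it ``go with the winners'' and gave a
worst-case analysis in terms of two parameters: the depth $d$, and an imbalance
$\kappa$ that measures how unevenly the chance of further survival is spread over
a level. They proved that the scheme finds a deepest leaf in time polynomial in
$\kappa$ and $d$, whereas independent restarts may need exponential time. They
also proved that every algorithm needs time of order $\kappa d$. These bounds
leave two questions open. What is the true cost of the search? How many
particles does their algorithm need?

In this paper we answer both questions up to logarithmic factors, and the first
one up to constants when $\kappa$ is bounded or the level probabilities are
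known. The answers are $\kappa d^2$ steps and $\kappa d^{3/2}$ particles.

Heuristically, a path may survive for a long time and still be doomed by a choice
made near the root. Suppose that this choice changes the survival probability by
a relative amount $1/L$ on each of $L$ consecutive levels. Its total effect is of
order one, but about $\kappa L^2$ steps are needed to detect it. With $L$ of
order $d$ this suggests the cost $\kappa d^2$. The difficulty is that a search
algorithm does not have to detect anything. There is room for only a bounded
number of such choices, and it can try them all.

The key idea is to make each try expensive, by placing a smaller copy of the same
problem between the choices and the level where they are checked. For the upper
bounds we use the martingales given by the Doob transforms of the killed walk,
one for each target level. The results have the following features.
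\begin{enumerate}
\item The lower bounds hold for all algorithms, and on trees that the algorithm
knows in advance up to isomorphism.
\item The upper bounds use only the second moments that define $\kappa$. No
mixing condition and no pointwise bound is assumed.
\item The exponent $3/2$ comes from a few exceptional levels, which depend on the
run and need much more effort than the others. An algorithm that adapts its
effort to these levels recovers the exponent $2$ for the total cost.
\end{enumerate}

Let us place this among earlier results. The scheme of \cite{AV} was extended to
local search in \cite{DI}, related to Fleming--Viot processes in \cite{JL}, and
shown in \cite{Sa} not to be monotone in the number of particles. The
unbiasedness and the martingale decomposition in Lemma~\ref{basic} are standard
\cite{DM}. Under uniform bounds on ratios of survival probabilities they show
that a population linear in $d$ is enough \cite{CDG}; Theorem~\ref{widthlb} shows
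that this fails under second moment bounds. With pointwise accurate estimates of
the subtree weights, the backtracking walk of \cite{SJ} samples a leaf in a
number of steps quadratic in $d$. Closest to our setting, Golowich et al.\
\cite{G} prove under $\chi^2$ and coverage conditions that a number of particles
quadratic in $d$ suffices for sampling. They also prove a lower bound of order
$\log d/\log\log d$ particles for filters without lookahead. Medians of
repetitions \cite{JVV}, systems of several populations \cite{VDDM} and the
Hellinger method for lower bounds \cite{Ts} are known tools, which we use below.

\bigskip
The paper is organized as follows.
\begin{itemize}
\item[--] In Section~\ref{setting} we fix the model and describe a class of
weighted populations that contains all our algorithms. The results are stated in
Section~\ref{results}.
\item[--] In Section~\ref{proofs} we prove the two upper bounds, and then the
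lower bound on the total cost.
\item[--] In Section~\ref{example} we give an explicit tree that is easy to
search but defeats every population of size much smaller than $\kappa d^{3/2}$.
\end{itemize}

\subsection{General setting, definitions and preliminary remarks}\label{setting}

\subsubsection{Notation}

\begin{itemize}
\item {\bf Tree:} $T$ is a finite tree with root $o$ and depth $d$, and $V_t$ is
the set of vertices at depth $t$, also called level $t$. Each vertex $v$ that is
not a leaf carries a positive probability distribution $P(v,\cdot)$ on its
children. For a leaf we put $P(v,\cdot)=0$. Thus $P$ is the matrix of a walk
killed at the leaves. We write $Pf^2$ for $P(f^2)$.

\item {\bf Survival probabilities:} let $\mu_t=P^t(o,\cdot)$, a measure on $V_t$.
Its mass $a(t)=\mu_t(1)$ is the probability of reaching level $t$. We call
$(a(t))_{t\le d}$ the \emph{profile}. For $v\in V_i$ and $i\le j\le d$ put
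\[
a(j\mid v)=P^{j-i}1(v),\qquad h_j(v)=\frac{a(j\mid v)}{a(j)}.
\]
Then $h_j(o)=1$, and $Ph_j=h_j$ on $V_i$ for $i<j$.

\item {\bf Imbalance} (see \cite{AV}): for $0\le i\le j\le d$ let
\[
\kappa_{i,j}=a(i)\,\mu_i(h_j^2),\qquad \kappa(T)=\max_{i\le j}\kappa_{i,j}.
\]
Equivalently, $\kappa_{i,j}-1$ is the $\chi^2$ divergence of the position at time
$i$ conditioned to reach level $j$ from the same position conditioned to reach
level $i$. Note that $\kappa_{0,j}=\kappa_{j,j}=1$ and
$\kappa_{j-1,j}=a(j-1)/a(j)$.

\item {\bf Search algorithm:} at first only the root is available. In one
\emph{step} the algorithm chooses any available non-leaf vertex $v$ and receives
an independent sample from $P(v,\cdot)$, which becomes available. It is told
whether this vertex is a leaf and which earlier sample, if any, it coincides
with. The algorithm may be randomized and adaptive. It \emph{succeeds} if it
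receives a vertex of $V_d$.

\item {\bf Cost and width:} an algorithm has \emph{cost} at most $Q$ if it makes
at most $Q$ steps. It has \emph{width} at most $B$ if, for each $t$, it makes at
most $B$ steps from vertices of $V_t$, in whatever order.

\item {\bf Go with the winners:} $B$ particles start at the root. At each stage
the algorithm stops if all particles are at leaves. Otherwise the particles at
leaves are spread as evenly as possible over the surviving particles, the
survivors that receive an extra one being chosen uniformly at random. Then all
$B$ particles make an independent step. We denote this algorithm by
$\mathrm{GWW}(B)$. It has width $B$, and it makes $Bd$ steps when it succeeds.

\item {\bf Constants:} $c,C$ and $d_0$ denote positive absolute constants, which
may change from one statement to the next.
\end{itemize}

\subsubsection{Weighted populations}

Fix a parameter $B>0$ and a number $\kappa\ge\kappa(T)$. A \emph{weighted
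population} consists, at time $t$, of finitely many particles in $V_t$, all with
the same mass $m_t$. Let $\gamma_t$ be $m_t$ times their counting measure, with
$\gamma_0=\delta_o$, and let $\F_t$ be the history up to time $t$.

At stage $t$ an $\F_{t-1}$-measurable mass $m_t>0$ is chosen. Each non-leaf
particle $x_b$ then makes $\nu_b$ independent steps, and the vertices obtained
are the particles at time $t$. With $\lambda=m_{t-1}/m_t$ we require,
conditionally on $\F_{t-1}$,
\begin{equation}\label{offspring}
\E\nu_b=\lambda,\qquad \Var\nu_b\le\lambda,\qquad
\operatorname{Cov}(\nu_b,\nu_{b'})\le0\quad(b\ne b').
\end{equation}
An example is \emph{independent rounding}, where the $\nu_b$ are independent
with values in $\{\lfloor\lambda\rfloor,\lceil\lambda\rceil\}$. For the analysis
we also allow $m_t=0$. In that case all later masses are zero, and we define
$\gamma_i=\gamma_{i-1}P$ for $i\ge t$.

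For $t\le j\le d$ put $M^j_t=\gamma_t(h_j)$, and for $1\le t\le j$ put
$\Delta M^j_t=M^j_t-M^j_{t-1}$ and
\[
w_t=\frac{\gamma_{t-1}(P1)}{a(t)}=M^t_{t-1},\qquad
z_t=\frac{Bm_t}{a(t)},\qquad
u^j_t=\frac{a(t)}{B}\,\gamma_{t-1}(Ph_j^2).
\]
These last three variables are $\F_{t-1}$-measurable.

\begin{lemma}\label{basic}
We have $\E[\gamma_t(f)\mid\F_{t-1}]=\gamma_{t-1}(Pf)$, and hence
$\E\gamma_t(f)=\mu_t(f)$. The process $(M^j_t)_{t\le j}$ is a martingale started
at $1$, and
\begin{equation}\label{var}
\E[(\Delta M^j_t)^2\mid\F_{t-1}]\le z_tu^j_t,\qquad
\E u^j_t\le\frac{\kappa}{B}.
\end{equation}
On $\{z_t>0\}$, the conditional mean number of steps made at stage $t$ is
$Bw_t/z_t$.
\end{lemma}

\begin{proof}
The case $m_t=0$ is trivial. Otherwise the formula for the mean follows from
\eqref{offspring}, and it gives the martingale property. The mean number of steps
is $\gamma_{t-1}(P1)/m_t=Bw_t/z_t$. For $f\ge0$, conditioning on the $\nu_b$
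gives
\begin{align*}
\Var(\gamma_t(f)\mid\F_{t-1})
&=m_t^2\Big[\lambda\sum_b\big(Pf^2-(Pf)^2\big)(x_b)
 +\Var\Big(\sum_b\nu_bPf(x_b)\,\Big|\,\F_{t-1}\Big)\Big]\\
&\le m_t^2\lambda\sum_bPf^2(x_b)=m_t\,\gamma_{t-1}(Pf^2).
\end{align*}
Take $f=h_j$, and note that $\E u^j_t=\kappa_{t,j}/B$.
\end{proof}

\subsubsection{Preliminary remarks}

If the profile is known, we can take $m_t=a(t)/B$, so that $z_t=1$. This is
classical splitting, and the following estimate is the usual second moment
calculation.

\begin{proposition}\label{known}
An algorithm that is given the profile and a number $\kappa\ge\kappa(T)$ can
succeed with probability at least $3/4$ at cost $64\kappa d^2$.
\end{proposition}

\begin{proof}
Use independent rounding and $B=8\kappa d$. By \eqref{var},
$\Var M^d_d\le\kappa d/B=1/8$, so $\P(\gamma_d=0)\le1/8$. The expected number of
steps is $Bd$. Stopping after $8Bd$ steps adds at most $1/8$ to the failure
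probability.
\end{proof}

If the profile is not known, $z_t$ is random and may be large exactly when
$u^j_t$ is large. We will separate the stages according to the size of $z_t$.
For $K>0$, \eqref{var} shows that the martingale
\begin{equation}\label{trunc}
A^j_t=\sum_{i=1}^t\one_{\{z_i\le K\}}\Delta M^j_i
\qquad\text{satisfies}\qquad \E(A^j_t)^2\le\frac{K\kappa d}{B}.
\end{equation}

\subsection{Main results}\label{results}

Our first result raises the lower bound of \cite{AV} from $\kappa d$ to
$\kappa d^2$.

\begin{theorem}\label{costlb}
For every $\kappa\ge2$ and $d\ge3$ there is a tree of depth $d$, with
$\kappa(T)\le\kappa$, on which every algorithm of cost at most $Q$ succeeds with
probability at most
\[
\frac{C\,Q}{\kappa d^2}.
\]
\end{theorem}

The algorithm may be designed for this very tree, so it may in particular use the
profile. Hence Proposition~\ref{known} is optimal up to a constant. Almost
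nothing is lost when the profile is unknown.

\begin{theorem}\label{costub}
For every $\kappa\ge2$ and $d\ge2$ there is an algorithm of cost at most
$C\kappa d^2\log\min\{\kappa,d\}$ that succeeds with probability at least $3/4$
on every tree of depth $d$ with $\kappa(T)\le\kappa$.
\end{theorem}

We now turn to populations of fixed size.

\begin{theorem}\label{widthub}
On every tree of depth $d\ge1$,
\[
\P\big(\mathrm{GWW}(B)\text{ fails}\big)\le\frac{4\,\kappa(T)\,d^{3/2}}{B}.
\]
The same bound holds if each particle at a leaf jumps to an independently and
uniformly chosen survivor.
\end{theorem}

\begin{theorem}\label{widthlb}
For every $\kappa\ge2$ and $d\ge d_0$ there is a tree of depth $d$, with
$\kappa(T)\le\kappa$, on which every algorithm of width at most
$c\kappa(d/\log d)^{3/2}$ succeeds with probability at most $1/d$.
\end{theorem}

Let $Q^*$ be the least cost, and $B^*$ the least width, with which one algorithm
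succeeds with probability at least $3/4$ on all trees of depth $d$ with
$\kappa(T)\le\kappa$. Let $Q^*_0$ be the least cost when the profile is given.

\begin{corollary}
For $\kappa\ge2$ and $d\ge d_0$,
\begin{gather*}
c\kappa d^2\le Q^*_0\le64\kappa d^2,\qquad
c\kappa d^2\le Q^*\le C\kappa d^2\log\min\{\kappa,d\},\\
c\kappa(d/\log d)^{3/2}\le B^*\le\lceil16\kappa d^{3/2}\rceil .
\end{gather*}
\end{corollary}

So the algorithm of Aldous and Vazirani has optimal width up to logarithms. Its
worst-case running time is $\kappa d^{5/2-o(1)}$, which is not optimal. We do not
know whether the logarithm in the upper bound for $Q^*$ is necessary, nor which
power of $\log d$ is correct for $B^*$.

\section{Proofs}\label{proofs}

\subsection{Populations of fixed size}

In this section we prove Theorem~\ref{widthub}. Put $\kappa=\kappa(T)$.

Let $S$ be the number of particles of $\mathrm{GWW}(B)$ that are not at leaves at
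time $t-1$, and set $m_0=1/B$ and $m_t=m_{t-1}S/B$. If $S>0$, the numbers $\nu_b$
are exchangeable with sum $B$. So they have mean $\lambda=B/S$ and nonpositive
covariances. Their variance is at most $\lambda$ under both rules: either
$\nu_b\in\{\lfloor\lambda\rfloor,\lceil\lambda\rceil\}$, or $\nu_b-1$ is binomial
with parameters $B-S$ and $1/S$. Thus $\mathrm{GWW}(B)$ is a weighted population.
Since $Bm_t=\gamma_{t-1}(P1)$, it has
\[
z_t=w_t=M^t_{t-1}.
\]

Take $K=1+\sqrt d$ in \eqref{trunc}. Let $\sigma$ be the first $t\in\{1,\dots,d\}$
with $w_t>K$, and $\sigma=\infty$ if there is none. On $\{\sigma=j\}$ no increment
before time $j$ is truncated, so
\[
A^j_{j-1}=M^j_{j-1}-1=w_j-1>\sqrt d.
\]
If $\sigma=\infty$ and the algorithm fails, then $A^d_d=M^d_d-1=-1$. By
Chebyshev's inequality, the failure probability is at most
\[
\sum_{j=1}^d\frac1d\cdot\frac{K\kappa d}{B}+\frac{K\kappa d}{B}
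=\frac{2K\kappa d}{B}\le\frac{4\kappa d^{3/2}}{B}.\tag*{$\square$}
\]

\subsection{The median algorithm}

In this section we prove Theorem~\ref{costub}. Let $n\ge8$ be an even integer, to
be chosen later, and put
\[
r=2n+1,\qquad B=2^{16}\kappa d,\qquad \beta=\kappa d/B=2^{-16}.
\]

The algorithm runs $r$ populations, each started from one particle at the root.
At each stage it counts the non-leaf particles of each population and computes
the median $S$ of these $r$ numbers. If $S=0$ it stops. Otherwise every non-leaf
particle makes $B/S$ steps on average, with independent rounding.

These are $r$ weighted populations $\gamma^k_t$, with the common masses $m_0=1$
and $m_t=m_{t-1}S/B$. We add a superscript $k$ to the quantities of
population $k$, and let $\F_t$ be the joint history. Then
\[
z_t=\operatorname{median}(w^1_t,\dots,w^r_t).
\]
If $z_t=0$, at least $n+1$ populations are extinct for ever. We then continue
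with zero masses, as agreed in Section~\ref{setting}.

Given $\F_{t-1}$, the measures $\gamma^1_t,\dots,\gamma^r_t$ are independent. By
Lemma~\ref{basic} and induction on $t$, for every set $I$ of populations and all
functions $f_k$ on $V_t$,
\begin{equation}\label{factor}
\E\prod_{k\in I}\gamma^k_t(f_k)=\prod_{k\in I}\mu_t(f_k).
\end{equation}
The populations are not independent, but \eqref{factor} is all that we need.
Note that both $w^k_t$ and $u^{k,j}_t$ have the form $\gamma^k_{t-1}(f)$.

\begin{lemma}\label{upper}
For all $k$ and $1\le t\le j\le d$,
\[
\E\big[\one_{\{z_t>16\}}z_tu^{k,j}_t\big]\le16\cdot4^{-n}\,\kappa/B .
\]
\end{lemma}

\begin{proof}
At least $n$ populations $l\ne k$ have $w^l_t\ge z_t$. Hence
\[
\one_{\{z_t>16\}}z_t\le16^{1-n}z_t^n\le
16^{1-n}\sum_{|I|=n,\ k\notin I}\ \prod_{l\in I}w^l_t .
\]
There are at most $4^n$ sets $I$. Multiply by $u^{k,j}_t$ and apply
\eqref{factor}, with $\E w^l_t=1$ and $\E u^{k,j}_t\le\kappa/B$.
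\end{proof}

\begin{lemma}\label{lower}
Let $\mathcal E_j$ be the event that, at some time $t\le j$, at least $n/2$ of
the numbers $M^{1,j}_t,\dots,M^{r,j}_t$ are smaller than $1/2$. Then
$\P(\mathcal E_j)\le2^{-n}$.
\end{lemma}

\begin{proof}
Write $M^{k,j}_t=1+A^k_t+\bar A^k_t$, where $A^k$ is the martingale \eqref{trunc}
with $K=16$. By \eqref{var}, Lemma~\ref{upper} and Kolmogorov's maximal
inequality,
\[
\P\Big(\max_{t\le j}|\bar A^k_t|\ge\tfrac14\Big)
\le16\cdot16\cdot4^{-n}\beta=2^{-8}4^{-n}.
\]
To control the $A^k$ jointly, define for $t\le j$
\[
Z^k_t=(A^k_t)^2+16\sum_{i=t+1}^j\E[u^{k,j}_i\mid\F_t]
=(A^k_t)^2+16\sum_{i=t+1}^j\frac{a(i)}B\,\gamma^k_t(P^{i-t}h_j^2).
\]
By \eqref{var}, $Z^k$ is a nonnegative supermartingale with $Z^k_0\le16\beta$.
Given $\F_{t-1}$, the variable $Z^k_t$ depends only on the stage $t$ randomness
of population $k$. So $Z^1_t,\dots,Z^r_t$ are conditionally independent, and
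$\prod_{k\in I}Z^k_t$ is a supermartingale for every $I$. For $|I|=n/2$, the
maximal inequality for nonnegative supermartingales gives
\[
\P\Big(\exists t\le j:\ |A^k_t|\ge\tfrac14\text{ for all }k\in I\Big)
\le(16\cdot16\beta)^{n/2}=2^{-4n}.
\]
Summing over $k$ and over $I$, we get
$\P(\mathcal E_j)\le r2^{-8}4^{-n}+2^{2n+1}2^{-4n}\le2^{-n}$.
\end{proof}

Since $w^k_t=M^{k,t}_{t-1}$, the event $\{z_t<1/2\}$ is contained in
$\mathcal E_t$. In particular
\begin{equation}\label{dip}
\P(z_t<1/2)\le2^{-n}.
\end{equation}
A small median makes a stage expensive, so we also need to know how small it can
be. Let $\mathcal G_t\in\F_{t-1}$ be the event that fewer than $n/2$ of the
numbers $M^{k,d}_{t-1}$ are smaller than $1/2$.

\begin{lemma}\label{inverse}
On $\mathcal G_t$ we have $z_t>0$, and
$\E[\one_{\mathcal G_t}z_t^{-4}]\le(4\kappa r)^4$.
\end{lemma}

\begin{proof}
At least $n+1$ populations have $w^l_t\le z_t$. On $\mathcal G_t$, at least four
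of them also have $M^{l,d}_{t-1}\ge1/2$. For each of these, the Cauchy--Schwarz
inequality gives
\[
\tfrac14\le\gamma^l_{t-1}(Ph_d)^2\le\gamma^l_{t-1}(P1)\,\gamma^l_{t-1}(Ph_d^2)
=Bw^l_tu^{l,d}_t\le Bz_tu^{l,d}_t .
\]
Hence $z_t>0$ and $z_t^{-4}\le\sum_{|I|=4}\prod_{l\in I}4Bu^{l,d}_t$ on
$\mathcal G_t$. Now use \eqref{factor}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{costub}.}
Outside $\mathcal E_d$ all the events $\mathcal G_t$ occur. So the algorithm does
not stop early, and some population has $M^{k,d}_d\ge1/2$. This population has a
particle in $V_d$. It remains to bound the number $N_t$ of steps made at stage $t$.

Choose the least even $n\ge8$ with $2^{n/4}\ge6\kappa r$, so that
$r\le C\log\kappa$. By \eqref{var} and Lemma~\ref{upper},
$\E(w^k_t)^2\le1+32\beta\le2$. H\"older's inequality with exponents $2,4,4$,
Lemma~\ref{inverse} and \eqref{dip} give
\[
\E\Big[\one_{\mathcal G_t}\frac{w^k_t}{z_t}\Big]
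\le2\,\E w^k_t+\E\Big[w^k_t\cdot\frac{\one_{\mathcal G_t}}{z_t}\cdot
\one_{\{z_t<1/2\}}\Big]
\le2+\sqrt2\cdot4\kappa r\cdot2^{-n/4}\le3 .
\]
By Lemma~\ref{basic}, $\E[\one_{\mathcal G_t}N_t]\le3rB$. If we stop the
algorithm after $24rBd$ steps, it therefore fails with probability at most
$2^{-n}+1/8<1/4$. Its cost is at most $C\kappa d^2\log\kappa$.

If $d<\kappa$, choose instead the least even $n\ge8$ with $2^n\ge16d$. Outside
$\bigcup_j\mathcal E_j$, an event of probability at most $1/16$, every $z_t$ is
at least $1/2$. Since $\E[\one_{\{z_t\ge1/2\}}N_t]\le2rB$, the same stopping rule
works, at cost at most $C\kappa d^2\log d$.\hfill$\square$

\subsection{Trees built from labels}\label{labels}

Both lower bounds use the following construction. Let $\omega_1,\dots,\omega_d$
be random labels with finitely many values, and let
$\mathcal H_t=\sigma(\omega_1,\dots,\omega_t)$. Let $q_t\in[0,1]$ be
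$\mathcal H_t$-measurable, with $q_d=0$.

A vertex at level $t\ge1$ is a string $(\omega_1,\dots,\omega_t)$ together with a
flag, ``leaf'' or ``non-leaf''. A step from a non-leaf vertex at level $t-1$
first draws $\omega_t$ from its conditional law. It then flags the new vertex as
a non-leaf with probability $q_t$. Vertices of probability zero are discarded.

Put $U_t=\prod_{1\le i<t}q_i$, so that $a(t)=\E U_t$. A non-leaf vertex
$v=(\omega_1,\dots,\omega_i)$ has
\[
\mu_i(v)=\P(\omega_1,\dots,\omega_i)\,U_{i+1},\qquad
a(j\mid v)=\frac{\E[U_j\mid\mathcal H_i]}{U_{i+1}}\quad(j>i).
\]
Hence, for $1\le i<j\le d$ and with $0/0=0$,
\begin{equation}\label{kappaformula}
\kappa_{i,j}=\frac{\E U_i}{(\E U_j)^2}\;
\E\bigg[\frac{\E[U_j\mid\mathcal H_i]^2}{U_{i+1}}\bigg].
\end{equation}
In both constructions, the typical value of $q_t$ is
\[
\theta=\frac{4}{3\kappa}\le\frac23 .
\]

\subsection{The sign tree}

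We now build the tree of Theorem~\ref{costlb}. Let $J$ be the largest integer
with $1000\cdot4^J\le d$, and let $J=0$ if $d<4000$. In both cases
$4^J>d/4000$. For $1\le s\le J$ put
\[
K_s=2000\,s,\qquad L_s=4^{J-s}.
\]
Starting at level $1$, we place \emph{segments} $1,\dots,J$ one after the other.
Segment $s$ consists of $K_s$ consecutive \emph{blocks} of $L_s$ levels each.
Since $\sum_{s\ge1}s4^{-s}=4/9$, the segments occupy at most $d-3$ levels.

At the first level of each block $b$, the label contains a new independent
uniform sign $\xi_b\in\{-1,1\}$. Segment $s$ of a path is \emph{good} if its
$K_s$ signs have sum at least $K_s/10$. With $\eta=1/5$, define
\[
q_t=\begin{cases}
\theta\exp(\eta\xi_b/L_s)&\text{if $t$ is in block $b$ of segment $s$,}\\
\theta&\text{if $t\le d-2$ is in no segment,}\\
\one_{\{\text{all segments are good}\}}&\text{if }t=d-1.
\end{cases}
\]
Note that $\theta e^\eta<1$. Finally, every label also contains an independent
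\emph{tag}, uniform on $\Lambda=\lceil\kappa d^2\rceil^2$ values. The tags affect
neither $q_t$ nor \eqref{kappaformula}. They only make repeated samples unlikely.

By Hoeffding's inequality, for uniform signs,
\begin{equation}\label{rare}
\P(\text{segment $s$ is good})\le e^{-K_s/200}\le\frac1{128}.
\end{equation}
Conditioning on survival reverses the situation, and this keeps the imbalance
small.

\begin{lemma}
The sign tree has depth $d$ and $\kappa(T)\le\kappa$.
\end{lemma}

\begin{proof}
Under the law with density $U_{d-1}/\E U_{d-1}$, the signs are independent with
mean $\tanh\eta>0.19$. By Hoeffding's inequality, segment $s$ fails to be good
with probability at most $\exp(-0.09^2K_s/2)\le e^{-8s}$. Thus
\[
\frac{a(d)}{a(d-1)}\ge1-\sum_{s\ge1}e^{-8s}\ge0.99 .
\]

Let $x_b(t)\in[0,1]$ be the fraction of the levels of block $b$ that are smaller
than $t$. For $1\le t\le d-1$,
\[
U_t=\theta^{t-1}\prod_b\exp\big(\eta x_b(t)\xi_b\big).
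\]
So for $1\le i<j\le d-1$, the right side of \eqref{kappaformula} is $\theta^{-1}$
times a product over blocks. A block that ends before level $i$ contributes $1$,
and so does a block that begins after level $i$. The block containing $i$, if
there is one, contributes
\[
\frac{\cosh(\eta x_b(i))\,\cosh\big(\eta(2x_b(j)-x_b(i+1))\big)}
{\cosh^2(\eta x_b(j))}\le\cosh\eta\,\cosh2\eta<1.11 .
\]
Hence $\kappa_{i,j}\le1.11/\theta$. For $i\le d-1$, the inequality
$a(d\mid v)\le a(d-1\mid v)$ gives
$\kappa_{i,d}\le\kappa_{i,d-1}/0.99^2\le1.14/\theta$. All these bounds are smaller
than $4/(3\theta)=\kappa$.
\end{proof}

\subsection{Searching the sign tree}

In this section we prove Theorem~\ref{costlb}. We first study an idealized
problem, in which every step creates a new vertex with freshly drawn label and
flag.

For $1\le s\le J+1$, let $t_s$ be the total length of the segments
$1,\dots,s-1$. In \emph{problem $\Pi_s$} the algorithm starts from one non-leaf
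vertex at level $t_s$. It sees the flags at levels up to $d-2$ and nothing else,
and it cannot step from level $d-1$. The problem is \emph{solved} if the
algorithm creates a vertex at level $d-1$ on whose path the segments
$s,\dots,J$ are all good. The algorithm is not told when this happens. Labels at
levels up to $t_s$ play no role in $\Pi_s$.

Let $\rho_s$ be the least constant such that
\[
\P(\Pi_s\text{ is solved})\le\rho_s\,\E[\text{number of steps}]
\]
for every randomized algorithm with a bounded number of steps. Since
$t_{J+1}\le d-3$, solving $\Pi_{J+1}$ requires creating a non-leaf vertex at
level $d-2$. Each step does so with probability at most $\theta$. Therefore
\begin{equation}\label{base}
\rho_{J+1}\le\theta .
\end{equation}
The next lemma says that an algorithm must either learn the signs of segment $s$
or solve the next problem many times.

\begin{lemma}\label{recursion}
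For $1\le s\le J$,
\[
\rho_s\le\frac{\rho_{s+1}}{32}+\frac{6\theta}{L_s^2}.
\]
\end{lemma}

\begin{proof}
Fix an algorithm for $\Pi_s$ and let $N$ be its number of steps. Call a non-leaf
vertex created at level $t_{s+1}$ \emph{complete} if the algorithm creates below
it a vertex at level $d-1$ whose segments $s+1,\dots,J$ are good. Let $Y$ be the
number of complete vertices. The problem is solved exactly when some complete
vertex has a good segment $s$.

\smallskip
\emph{Step 1: the number of complete vertices.} Consider the $k$-th non-leaf
vertex created at level $t_{s+1}$. The steps made in its subtree form an
algorithm for $\Pi_{s+1}$, because all other steps can be simulated with internal
randomness. This algorithm makes no step if the vertex does not exist. The
subtrees for different $k$ are disjoint, so summing over $k$ gives
\begin{equation}\label{sum}
\E Y\le\rho_{s+1}\,\E N .
\end{equation}

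\smallskip
\emph{Step 2: a reference law.} The \emph{record} of a run consists of the
internal randomness and of all labels and flags that were drawn. Let $\P$ be its
law. Let $\P_0$ be its law when $q_t$ is replaced by $\theta$ on all levels of
segment $s$.

Under $\P_0$ the signs of segment $s$ influence nothing else in the record.
Given the rest of the record, which determines the complete vertices, the $K_s$
signs on the path to each complete vertex are independent and uniform. By
\eqref{rare} and a union bound,
\begin{equation}\label{null}
\P_0(\text{solved})\le\E_0\Phi,\qquad\text{where }\Phi=\min\{1,Y/128\}.
\end{equation}

\smallskip
\emph{Step 3: comparison of the two laws.} They differ only in the flags drawn in
segment $s$. Given the past and the new label, such a flag has parameter
$q=\theta e^{\pm\eta/L_s}$ under $\P$ and $\theta$ under $\P_0$. The relative
entropy of these two Bernoulli laws is at most their $\chi^2$ divergence,
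\[
\frac{(q-\theta)^2}{\theta(1-\theta)}\le3\theta\,(e^{\eta/L_s}-1)^2
\le\frac{\theta}{L_s^2}.
\]
The squared Hellinger distance $H^2=\int(\sqrt{d\P}-\sqrt{d\P_0})^2$ is at most
the relative entropy of $\P$ with respect to $\P_0$. By the chain rule,
\begin{equation}\label{hell}
H^2\le\theta\,\E N/L_s^2 .
\end{equation}
For a function $f$ of the record with values in $[0,1]$, the triangle inequality
in $L^2$ gives $|\sqrt{\E f}-\sqrt{\E_0f}|\le H$. So each of $\E f$ and $\E_0f$
is at most twice the other plus $2H^2$. Using this twice, with \eqref{null} in
between, we obtain
\[
\P(\text{solved})\le2\,\E_0\Phi+2H^2\le4\,\E\Phi+6H^2\le\frac{\E Y}{32}+6H^2 .
\]
The lemma follows from \eqref{sum} and \eqref{hell}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{costlb}.}
Since $L_s^2=16^{J-s}$, downward induction from \eqref{base} with
Lemma~\ref{recursion} gives $\rho_s\le12\,\theta\,16^{s-J}$. As $4^J>d/4000$,
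\[
\rho_1\le192\,\theta\,16^{-J}\le\frac{C}{\kappa d^2}.
\]

Consider an algorithm of cost at most $Q$ on the sign tree. We may assume
$Q\le\kappa d^2$. We obtain an algorithm for $\Pi_1$ by telling it that every
sample is new and that every vertex at level $d-1$ is a leaf, and by stopping it
after at most $Q$ steps. Run the two algorithms with the same randomness. They
agree until two steps from the same vertex draw the same tag, or until $\Pi_1$ is
solved. The original algorithm cannot succeed before one of these events occurs.
Its success probability is therefore at most
\[
\frac{Q^2}{\Lambda}+\rho_1Q\le\frac{(1+C)Q}{\kappa d^2}.\tag*{$\square$}
\]

\begin{remark}
The theorem also holds if degrees and transition probabilities are visible. The
bound on $\kappa(T)$ is strict, so we may replace the $q_t$, $t\le d-2$, by nearby
rational numbers, changing the law of each step by at most $1/(\kappa d^2)$ in
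total variation. After splitting the children into copies, all non-leaf vertices
have the same number of equally likely children, and the extra information is
void.
\end{remark}

\section{An example: the appointment tree}\label{example}

In this section we prove Theorem~\ref{widthlb} with an explicit tree. Each path
must go through a sequence of narrow gates. The level of the next gate, its
\emph{appointment}, is drawn at random at the previous gate. Averaged over all
paths the gates are spread out, so the imbalance is small. But all descendants of
one vertex share the same appointment, and they must compete for the steps
available on a single level.

\medskip
Let $d\ge d_0$ with $d_0$ large, and put
\[
R=\lceil2\log_2d\rceil,\qquad L=\lfloor(d-1)/R\rfloor,\qquad D=\lfloor L/2\rfloor .
\]
Let $G=(3/2)^\ell$ and $g=(3/2)^m$ be the largest integer powers of $3/2$ with
\[
G^2\le D/100,\qquad g\le D/100 .
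\]
For $d_0$ large we have $\ell,m\ge0$ and $\ell+m+1\le D/100$.

Divide the levels $1,\dots,RL$ into $R$ consecutive blocks of length $L$. The
appointments $\tau_1,\dots,\tau_R$ are independent, and $\tau_k$ is uniform on the
$D$ levels
\[
(k-1)L+\lfloor L/4\rfloor+\{1,\dots,D\}.
\]
In the construction of Section~\ref{labels}, the label at level $1$ is $\tau_1$,
the label at level $\tau_k$ is $\tau_{k+1}$ for $k<R$, and all other labels are
trivial. For $1\le t\le d-1$ define
\[
q_t=\begin{cases}
\theta/(Gg)&\text{if $t=\tau_k$ for some $k$,}\\
3\theta/2&\text{if $\tau_k-\ell\le t\le\tau_k+m$ and $t\ne\tau_k$ for some $k$,}\\
\theta&\text{otherwise.}
\end{cases}
\]
Since $\theta\le2/3$, these are positive probabilities, and the tree has depth $d$.

\begin{proposition}
The appointment tree has $\kappa(T)\le\kappa$.
\end{proposition}

\begin{proof}
Put $W_t=U_t/\theta^{t-1}$. Around each appointment,
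\[
W_{\tau_k-i}=G\,(2/3)^i\quad(0\le i\le\ell),\qquad
W_{\tau_k+1+i}=(3/2)^i/g\quad(0\le i\le m).
\]
These levels lie in block $k$, and $W_t=1$ on all other levels. So $W_t$ depends
only on the appointment of the block that contains $t$, if there is one. For
fixed $t$, each value of $t-\tau_k$ has probability at most $1/D$. Summing
geometric series, we get
\begin{gather*}
0.99\le1-\frac{m+1}D\le\E W_t\le1+\frac{3G}D\le1.03,\\
\E W_t^2\le1+\frac{9G^2}{5D}\le1.02,\qquad
\E\big[W_t^{-1}\one_{\{W_t<1\}}\big]\le\frac{3g}D\le0.03 .
\end{gather*}

Let $1\le i<j\le d$. If $i+1$ and $j$ are not in a common block, then $W_{i+1}$
and $W_j$ are independent, and $\E[W_j^2/W_{i+1}]\le1.02\cdot1.03$. If they are
in a common block, then $W_{i+1}<1$ implies $W_j\le1$, so that
\[
W_j^2/W_{i+1}\le W_j^2+W_{i+1}^{-1}\one_{\{W_{i+1}<1\}} .
\]
In both cases $\E[W_j^2/W_{i+1}]\le1.06$. By \eqref{kappaformula} and Jensen's
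inequality,
\[
\kappa_{i,j}\le\frac{\E W_i\;\E[W_j^2/W_{i+1}]}{\theta\,(\E W_j)^2}
\le\frac{1.03\cdot1.06}{0.99^2\,\theta}<\frac4{3\theta}=\kappa .\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{widthlb}.}
Consider an algorithm of width at most $B$. We may even let it see all labels.
An \emph{attempt at gate $k$} is a step from a vertex at level $\tau_k-1$, where
$\tau_k$ is the appointment of that vertex. Whatever the past, an attempt returns
a non-leaf with probability
\[
p=\frac{\theta}{Gg}\le\frac{3000}{\kappa D^{3/2}},
\]
since $G\ge\sqrt D/15$ and $g\ge D/150$. Let $X_k$ be the number of attempts at
gate $k$ that return a non-leaf. Then $\E X_k$ is $p$ times the expected number of
attempts at gate $k$.

There are at most $dB$ attempts at gate $1$. Every attempt at gate $k+1$ is made
below a vertex returned by one of the $X_k$ successful attempts at gate $k$. That
vertex fixes $\tau_{k+1}$. So the attempts at gate $k+1$ are made from at most
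$X_k$ different levels, and there are at most $BX_k$ of them. Thus
\[
\E X_1\le dBp,\qquad \E X_{k+1}\le Bp\;\E X_k .
\]
If $B\le\kappa D^{3/2}/6000$, then $Bp\le1/2$ and $\E X_R\le d\,2^{-R}\le1/d$.
Success requires $X_R\ge1$. Since $D\ge cd/\log d$, the theorem
follows.\hfill$\square$

\medskip
It is instructive to compare this with the total cost on the same tree. Follow a
single path, and repeat each step until it returns a non-leaf. This always reaches
level $d$, and the expected number of steps is at most
\[
1+\frac{d+RGg}{\theta}\le C\kappa d^{3/2}.
\]
To succeed with probability more than $1/d$, the algorithm $\mathrm{GWW}(B)$ needs
$Bd\ge c\kappa d^{5/2}/(\log d)^{3/2}$ steps. Only the $R$ gates are difficult, but
a population of fixed size pays their price on every level.

\end{document}
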